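\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\TN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\riem}{\operatorname{Riem}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\weyl}{\operatorname{W}}
\newcommand{\bach}{\operatorname{B}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\step}[1]{\par\medskip\begin{center}\textbf{#1}\end{center}\nopagebreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
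\newtheorem{case}{Case}
\numberwithin{equation}{section}

\begin{document}

\title{Almost Bach-flat metrics \emph{via} Taub--NUT deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
English: We prove that, on every closed four-manifold, the norm of the Bach tensor and the volume element can be prescribed simultaneously, with no condition other than positivity. The solutions approximate the distance function of any metric with the given volume element. In particular, every closed four-manifold carries unit-volume metrics whose Bach tensor is uniformly as small as we please.

\medskip
\noindent French: Nous d\'emontrons que, sur toute vari\'et\'e ferm\'ee de dimension quatre, on peut prescrire simultan\'ement la norme du tenseur de Bach et l'\'el\'ement de volume, sous la seule hypoth\`ese qu'ils soient strictement positifs. Il existe donc toujours des m\'etriques de volume un dont le tenseur de Bach est arbitrairement petit.
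\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected Riemannian four-manifold. Its curvature tensor splits as
\[
\riem_g=\weyl_g+\frac12\ricc_g\KN g-\frac{S_g}{12}\,g\KN g
\]
in terms of the Weyl tensor, the Ricci tensor and the scalar curvature. When $M$ is oriented, the Hodge operator gives the further splitting $\weyl_g=\weyl_g^++\weyl_g^-$.

The topology of $M$ may prevent one of these pieces from vanishing, and the classical obstructions also prevent it from being small. For example, a positive signature bounds $\int|\weyl^+|^2dV$ from below, and a violation of the Hitchin--Thorpe inequality does the same for the trace-free Ricci tensor (\cite{besse}). Other conditions can be met on all manifolds. Aubin (\cite{aubin}) constructed metrics of constant negative scalar curvature and metrics whose Weyl tensor has no zeros. Lohkamp (\cite{lohkamp}) showed that metrics of negative Ricci curvature approximate any given metric. Catino, Dameno and Mastrolia (\cite{cdm}) proved that every closed four-manifold has a metric with $|\weyl^+|\equiv1$ (in the oriented case) and a metric whose \emph{Bach tensor} satisfies $|\bach|\equiv1$.

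In the first of these two statements, the signature bounds the volume from below. The purpose of this paper is to show that no such bound exists in the second: the Bach tensor can be made arbitrarily small at fixed volume, on every closed four-manifold.

We begin with the self-dual Weyl tensor. Taubes (\cite{taubes}) proved that $M\#k\overline{\mathbb{CP}}{}^2$ has a metric with $\weyl^+\equiv0$, hence with $\bach\equiv0$, when $k$ is large. We prove a version of his theorem in which $\overline{\mathbb{CP}}{}^2$ is replaced by the Taub--NUT space (Theorem \ref{t-asd}). This space is diffeomorphic to $\RR^4$, and its end can be closed at an arbitrarily small cost for the Bach tensor. The manifold $M$ is therefore recovered, and we obtain the following

\begin{theorem}\label{t-sd}
Let $M$ be a closed, oriented four-manifold. There exists $C>0$ such that, for every $\eps>0$ and every non-empty open set $U\subset M$, there is a smooth metric $\bar g$ of unit volume with
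\[
\weyl^+_{\bar g}\equiv0\ \text{ on }M\setminus U,\qquad
|\bach_{\bar g}|_{\bar g}\le\eps\ \text{ on }M,\qquad
\int_M|\weyl_{\bar g}|^2dV_{\bar g}\le C.
\]
\end{theorem}

The same construction applies to the functionals
\[
\mathfrak D^\pm(g)=\vol_g(M)^{\frac12}\int_M|\delta_g\weyl_g^\pm|^2dV_g,\qquad
\mathcal B(g)=\vol_g(M)^{\frac32}\int_M|\nabla\bach_g|^2dV_g.
\]
Their minimizers within suitable conformal classes were found in \cite{cdm}, following \cite{cmmp}, and by Branca and Dameno (\cite{bd}), respectively. Over all metrics we have the

\begin{cor}\label{c-fun}
On every closed, oriented four-manifold, $\inf\mathfrak D^\pm=\inf\mathcal B=0$.
\end{cor}

We now come to the main result. Metrics with $\bach_g\equiv0$ are called \emph{Bach-flat}; they are the critical points of $\int|\weyl|^2dV$. It is an open problem whether every closed four-manifold carries one (see \cite{cdm,bd,mm}). The density $|\bach_g|_g\,dV_g$ is conformally invariant. Thus the normalization $|\bach|\equiv1$ only says that $\bach$ has no zeros, and the failure of Bach-flatness is measured by the volume of the normalized metric, on which \cite{cdm} gives no information. The closest smallness result we know is due to Branca, Catino and Dameno (\cite{bcd}): for every $\eps>0$ there is a metric with $S_g<0$ and $|\bach_g|<\eps S_g^2$. That statement gives no bound on $S_g$ at unit volume, and so it does not bound $\int|\bach_g|\,dV_g$.

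\begin{theorem}\label{t-bac}
Let $(M,g)$ be a closed Riemannian four-manifold, orientable or not, let $f\in C^\infty(M)$ be positive, and let $\eps>0$. Then there exists a smooth metric $\bar g$ such that
\[
|\bach_{\bar g}|_{\bar g}=f,\qquad dV_{\bar g}=dV_g,\qquad
\sup_{M\times M}|\dist_{\bar g}-\dist_g|<\eps .
\]
In particular, $M$ has metrics with $|\bach|\equiv1$ of every volume $V\in(0,\infty)$, and
\[
\inf_g\int_M|\bach_g|_g\,dV_g=0 .
\]
\end{theorem}

\begin{rem}
We do not reach the endpoint $f\equiv0$, so the existence problem for Bach-flat metrics remains open. Theorem \ref{t-bac} does show that an obstruction, if there is one, cannot take the form of a positive lower bound for an $L^p$ norm of $\bach$ at unit volume, for any $p\le\infty$.
\end{rem}

Several ideas in the proofs come from earlier work. Cancelling $\weyl^+$ with many small anti-self-dual summands is Taubes' idea, although we use neither his theorem nor his estimates. For anti-self-dual gluing see also \cite{df,floer}, and \cite{ks} for a version of Taubes' theorem on non-compact manifolds. We patch right inverses with logarithmic cut-offs as in \cite[Chapter 7]{dk}. Gravitational instantons are combined with collapsing in \cite{lebrun,foscolo}. The last steps of the proof of Theorem \ref{t-bac} use the spirals of Nash (\cite{nash}) and a theorem of Moser (\cite{moser}).

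\section{Taub--NUT deformations}

\subsection{Preliminaries}
We use the convention $R_{ik}=g^{jl}R_{ijkl}$, we set $\Delta=\operatorname{tr}\nabla^2$, and we regard $\weyl$ as a $(0,4)$-tensor. We fix a smooth function $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The Bach tensor is
\begin{equation}\label{bach}
\begin{aligned}
B_{ij}&=\nabla^k\nabla^lW_{ikjl}+\tfrac12R^{kl}W_{ikjl}\\
&=\tfrac12\Delta R_{ij}-\tfrac16\nabla_i\nabla_jS-\tfrac1{12}(\Delta S)g_{ij}+(\riem*\riem)_{ij}.
\end{aligned}
\end{equation}
It vanishes for Einstein metrics and for anti-self-dual metrics, that is, those with $\weyl^+\equiv0$. Moreover (see \cite{besse,derd})
\begin{equation}\label{conf}
|\bach_{e^{2u}g}|_{e^{2u}g}=e^{-4u}|\bach_g|_g .
\end{equation}

We need Moser's theorem \cite{moser} in two forms.

\begin{lemma}\label{l-moser}
\emph{(a)} If two smooth positive densities on a closed ball agree near the boundary and have the same integral, one is the pull-back of the other by a diffeomorphism equal to the identity near the boundary.

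\emph{(b)} Let $\mu$ be a smooth positive density on a closed four-manifold. Let $\varphi_n\ge\frac12$ be smooth functions with $\int\varphi_n\mu=\int\mu$ and $\varphi_n\to1$ in $L^5$. Then there are diffeomorphisms $\Psi_n$, converging uniformly to the identity, with $\Psi_n^*(\varphi_n\mu)=\mu$.
\end{lemma}

\begin{proof}
Only the convergence in (b) needs a comment. Take a metric with volume density $\mu$ and solve $\Delta v_n=1-\varphi_n$. Then $\Psi_n$ is the time-one flow of $\nabla v_n/(1-t+t\varphi_n)$, and $\nabla v_n\to0$ uniformly because $W^{2,5}\subset C^1$.
\end{proof}

Let $\gamma$ be a metric on an oriented four-manifold. Let $\Pi_\gamma$ be the orthogonal projection of $(0,4)$-tensors onto the rank five bundle of self-dual algebraic Weyl tensors. For a small symmetric tensor $h$ we write
\[
F_\gamma(h):=\Pi_\gamma\weyl^+_{\gamma+h}=\weyl^+_\gamma+D_\gamma h+Q_\gamma(h),
\]
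where $D_\gamma$ is the linearization. If $|h|$ is small, $F_\gamma(h)=0$ is equivalent to $\weyl^+_{\gamma+h}=0$. Conformal covariance of $\weyl^+$ gives $D_{\Omega^2\gamma}(\Omega^2h)=\Omega^2D_\gamma h$.

Our norms depend on two positive functions, a \emph{scale} $\sigma$ and a \emph{weight} $w$. In all cases we shall have $|\nabla^l\riem|\le C_l\sigma^{-2-l}$, and there will be $c>0$ such that the closed ball of radius $c\sigma(p)$ about any point $p$ is compact, with $\sigma$ and $w$ varying on it by a bounded factor. After decreasing $c$, the pull-back of $\sigma(p)^{-2}\gamma$ by its exponential map is a uniformly controlled metric on the Euclidean ball of radius $c$. Schauder estimates hold there uniformly, and no bound on the injectivity radius is needed.

Let $|T|_{k,p}$ be the $C^{k,1/2}$ norm, on this ball, of the components of a tensor $T$ in a radially parallel $\gamma$-orthonormal frame. It controls $\sum_{l\le k}\sigma^l|\nabla^lT|$ at $p$. We define Banach spaces $\HH$ of symmetric tensors and $\FF$ of self-dual Weyl tensors by the norms
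\[
\|h\|_\HH=\sup_p\,w^{-1}|h|_{5,p},\qquad \|u\|_\FF=\sup_p\,w^{-1}\sigma^2|u|_{3,p}.
\]
The second norm will also be used for arbitrary $(0,4)$-tensors. Since $\weyl^+$ is a smooth function of the $2$-jet of the metric, for $|h|_{5,p}$ and $|h'|_{5,p}$ small we have
\begin{gather}
\sigma^2|\weyl^+_{\gamma+h}-\weyl^+_\gamma|_{3,p}\le C|h|_{5,p},\qquad
\sigma^2|(D_{\gamma+h}-D_\gamma)k|_{3,p}\le C|h|_{5,p}|k|_{5,p},\label{lip}\\
\sigma^2|Q_\gamma(h)-Q_\gamma(h')|_{3,p}\le C\big(|h|_{5,p}+|h'|_{5,p}\big)|h-h'|_{5,p}.\label{quad}
\end{gather}

\subsection{The two models}
Both models are hyperk\"ahler, so we can invert $D_\gamma$ on them through the following standard identity.

\begin{lemma}\label{l-hk}
Let $\gamma$ be hyperk\"ahler, with K\"ahler forms $\omega_1,\omega_2,\omega_3$ spanning $\Lambda_+$. For a self-dual Weyl tensor $U=\sum u_{ab}\,\omega_a\otimes\omega_b$ put $(D^\dagger U)_{ij}=\nabla^k\nabla^lU_{ikjl}$. Then
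\[
D_\gamma D^\dagger U=-\tfrac18\sum(\Delta^2u_{ab})\,\omega_a\otimes\omega_b .
\]
\end{lemma}

\begin{proof}
Here $\riem=\weyl^-$. By the variation formula for the curvature, $D_\gamma h=-2\Pi_\gamma T$ with $T_{ikjl}=\nabla_k\nabla_lh_{ij}$, up to an $SO(4)$-equivariant linear function of $\weyl^-\otimes h$. This function is zero. Indeed, the factor $Sp(1)\subset SO(4)$ which rotates $\Lambda_+$ acts on its source through representations of dimension $1$ and $3$, and irreducibly on its five-dimensional target.

By the quaternion relations, $(\omega_b)_{jl}(\omega_d)_{jq}$ equals $\delta_{bd}\delta_{lq}$ plus a self-dual form in $l,q$. The curvature annihilates self-dual forms, so $(\omega_b)_{jl}(\omega_d)_{jq}\nabla_l\nabla_q=\delta_{bd}\Delta$ on all tensors. Also $\Delta\nabla=\nabla\Delta$ on functions, because $\ricc=0$. For $h=D^\dagger U$ we obtain
\[
(\omega_a)_{ik}(\omega_b)_{jl}T_{ikjl}
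=(\omega_a)_{ik}(\omega_c)_{ip}\,(\omega_b)_{jl}(\omega_d)_{jq}\,\nabla_k\nabla_l\nabla_q\nabla_pu_{cd}
=\Delta^2u_{ab}.
\]
The claim follows, since $|\omega_a\otimes\omega_b|^2=16$.
\end{proof}

The first model is $(\RR^4,\delta)$. We write $D_0$ and $\Pi_0$ for its operators and $\WW\cong\RR^5$ for its space of self-dual algebraic Weyl tensors. For $E\in\WW$ put
\begin{equation}\label{kernel}
G(x)E:=\pi^{-2}D^\dagger(E\log|x|),\qquad\text{that is,}\qquad
(G(x)E)_{ij}=-\frac{2}{\pi^2}\,\frac{E_{ikjl}x^kx^l}{|x|^4}.
\end{equation}
Since $\Delta^2\log|x|=-8\pi^2\delta_0$, Lemma \ref{l-hk} gives $D_0(GE)=E\delta_0$. Hence $D_0(G*\mu)=\mu$ for compactly supported $\WW$-valued $\mu$.

\begin{lemma}\label{l-flat}
On $\RR^4\setminus\{0\}$ take $\sigma=|x|$. If $\mu$ is supported in the unit ball and $|\mu|_{3,x}\le|x|^{-3/2}$, then $k=G*\mu$ satisfies $|k|\le C$ and $|k-k(0)|_{5,x}\le C|x|^{1/2}$.
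\end{lemma}

\begin{proof}
The kernel $G$ is homogeneous of degree $-2$. So $k$ is bounded and, by scaling,
\[
|k(x)-k(0)|\le C\int_{\RR^4}|G(x-x')-G(-x')|\,|x'|^{-3/2}dx'\le C|x|^{1/2}.
\]
For the derivatives near $x$, cut $\mu$ into a part supported in $B(x,|x|/2)$ and a part vanishing on $B(x,|x|/4)$. The first is handled by the rescaled Schauder estimate for the potential of $\Delta^2$. The second contributes to $|\partial^lk(x)|$, for $l\ge1$, at most
\[
C\int_{|x'-x|\ge|x|/4}|x-x'|^{-2-l}|x'|^{-3/2}dx'\le C|x|^{1/2-l}.\qedhere
\]
\end{proof}

The second model is the \emph{Taub--NUT space} $\TN$ (see \cite{gh}). On $(0,\infty)\times S^3$ its metric is
\[
g_\TN=V\,(ds^2+s^2g_{S^2})+V^{-1}\theta^2,\qquad V=1+\frac1s,
\]
where $\theta$ is the standard connection form of the Hopf fibration, with fibres of period $4\pi$. Adding a point $o$ at $s=0$ gives a complete $U(2)$-invariant hyperk\"ahler metric on $\RR^4$. We orient it so that $\weyl^+=0$. The norm $|\riem|$ is a non-zero multiple of $(1+s)^{-3}$. The quotient by the circle action is a smooth map $\xi:\TN\to\RR^3$ with $|\xi|=s$, and $\Delta=V^{-1}\Delta_{\RR^3}$ on invariant functions.

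Let $y$ be \emph{negatively} oriented normal coordinates at $o$. They are global, and $|y|$ is comparable to $\sqrt{s(1+s)}$.

\begin{lemma}\label{l-tn}
On $\TN\setminus\{o\}$ take $\sigma=|y|$ and $w=|y|^{-1/2}$. Then $D_{g_\TN}:\HH\to\FF$ has a bounded linear right inverse. This inverse sends bounded sequences which converge locally uniformly to sequences which converge, in $C^5_{\rm loc}$, to the image of the limit.
\end{lemma}

\begin{proof}
By Lemma \ref{l-hk}, it suffices to treat a scalar problem. Given a function $u$ with $|u|_{3,p}\le|y|^{-5/2}$, we must find $P$, depending linearly on $u$, with
\begin{equation}\label{bih}
\Delta^2P=u,\qquad|\nabla^2P|_{5,p}\le C|y|^{-1/2}.
\end{equation}
The function $\varphi=(s(1+s))^{-1/4}$ is comparable to $|y|^{-1/2}$ and satisfies
\[
\Delta\varphi=-\tfrac1{16}\big(3+6V^{-1}-5V^{-2}\big)\varphi^5\le-\tfrac3{16}\varphi^5,
\]
also weakly across $o$. By the maximum principle on an exhaustion, $\TN$ has a minimal Green operator $\mathcal G$, with $\Delta\mathcal G=\mathrm{id}$, and $|u'|\le\varphi^5$ implies $|\mathcal Gu'|\le\frac{16}3\varphi$. By Schauder estimates, $v=\mathcal Gu$ satisfies $|v|_{5,p}\le C|y|^{-1/2}$.

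Let $\bar v$ be the average of $v$ over the circle action and put $v_1=(1-\chi(s))\bar v$. The generator $Z$ of the action has $|Z|\le1$ and $|\nabla_ZZ|=O(s^{-2})$. For $s\ge1$ we thus have $|v-\bar v|\le C\sup|ZZv|\le Cs^{-5/2}$, the supremum being taken over the orbit. Hence $|v-v_1|\le C\varphi^5$ everywhere. Define
\[
P=\mathcal G(v-v_1)-\frac1{4\pi}\int_{\RR^3}\Big(\frac1{|\xi-\xi'|}-\frac1{|\xi'|}-\frac{\xi\cdot\xi'}{|\xi'|^3}\Big)(Vv_1)(\xi')\,d\xi'.
\]
The kernel is $O(|\xi|^2|\xi'|^{-3})$ for $|\xi'|\ge2|\xi|$, so the integral converges and is $O((1+s)^{3/2})$. We have $\Delta P=v$ weakly on $\TN$, and Schauder estimates give \eqref{bih} for $|y|\ge1$.

Near $o$ we have $|\Delta P|\le C|y|^{-1/2}$. The first and second derivatives of the Green function of a fixed ball are $O(\dist^{-3})$ and $O(\dist^{-4})$. Splitting the representation formula at $|y'|=2|y|$, we get $|\partial P(y)-\partial P(0)|\le C|y|^{1/2}$. So $P$ differs by $O(|y|^{3/2})$ from an affine function of $y$ with bounded coefficients. Schauder estimates for the difference give \eqref{bih} for $|y|\le1$.

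The last assertion follows from dominated convergence in the integrals above and from the Arzel\`a--Ascoli theorem.
\end{proof}

We now send $o$ to infinity. Let $\Omega>0$ be a smooth function of $|y|$, equal to $|y|^{-2}$ for $|y|\le\frac14$ and to $1$ for $|y|\ge\frac12$. In the positively oriented coordinates $x=y/|y|^2$,
\[
b:=\Omega^2g_\TN
\]
is an anti-self-dual metric on $\RR^4\setminus\{0\}$, whose Taub--NUT end lies at $x=0$. By the Gauss lemma, for $|x|\ge4$ the components of $b$ at $x$ equal the components of $g_\TN$ at $y$, which are $\delta_{ij}-\frac13W_{ikjl}(o)y^ky^l+O(|y|^3)$. As $y$ is negatively oriented, the numbers $W_{ikjl}(o)$ define a non-zero element of $\WW$. Comparing with \eqref{kernel}, we obtain
\begin{equation}\label{expansion}
b=\delta+G(x)E+O(|x|^{-3})\quad\text{as }|x|\to\infty,\qquad 0\ne E\in\WW,
\end{equation}
and the expansion can be differentiated. By conformal covariance, Lemma \ref{l-tn} also holds for $b$, with $\sigma=\max\{|x|,|x|^{-1}\}$ and $w=|x|^{1/2}$.

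\subsection{The local deformations}\label{ss-def}
Let $(M,g)$ be closed and oriented. Let $\psi:M\to[1,5]$ be a smooth function such that $g$ is flat on $\{\psi>1\}$. The choice $\psi\equiv1$ is always allowed, and other choices are needed only for the non-orientable case of Theorem \ref{t-bac}. For small $\tau>0$ put
\[
g_\tau=\tau^{-2}g,\qquad\lambda=\tau^\psi\le\tau .
\]
With respect to $g_\tau$ we have $|\nabla\log\lambda|\le C\tau|\log\tau|$ and $|\nabla^l\riem|\le C_l\lambda^2$. Fix $L$ and let $\tau\to0$. On every $g_\tau$-ball $B(q,3L)$ we then have, in normal coordinates,
\begin{equation}\label{nearflat}
\lambda=(1+o(1))\lambda(q),\qquad\|g_\tau-\delta\|_{C^l}\le C_{l,L}\,\lambda(q)^2 .
\end{equation}

Let $\Gamma$ be the binary icosahedral group, inside the factor $Sp(1)\subset SO(4)$ which rotates $\Lambda_+$. It acts irreducibly on $\WW$. For $a\in\Gamma$, the rotated metric $b^a=a_*b$ satisfies \eqref{expansion} with $E_a=a\cdot E$ in place of $E$. By irreducibility there is $\kappa>0$ with
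\begin{equation}\label{frame}
\sum_{a\in\Gamma}E_a=0,\qquad\sum_{a\in\Gamma}\langle z,E_a\rangle E_a=\kappa z\quad\text{for all }z\in\WW .
\end{equation}

Fix points $x_a\in\RR^4$, $a\in\Gamma$, at mutual distance at least $10$, and a number $\ell$, such that $10\le|x_a|\le\ell-10$. Let $\{q_j\}$ be a maximal $4\ell$-separated set in $(M,g_\tau)$ and put $\lambda_j=\lambda(q_j)$. The balls $B(q_j,4\ell)$ cover $M$ and the balls $B(q_j,2\ell)$ are disjoint. So there is a partition of unity $\{\zeta_j\}$, with uniformly bounded derivatives, such that $\supp\zeta_j\subset B(q_j,5\ell)$ and $\zeta_j=1$ on $B(q_j,\ell)$.

Choose oriented normal coordinates $x$ at each $q_j$; we call them the $j$-th chart. Let $p_{j,a}$ be the point with coordinates $x_a$ in this chart, put $r_a=|x-x_a|$, and let $X=M\setminus\{p_{j,a}\}$. The deformation depends on parameters
\[
z=(z_j),\qquad z_j\in\WW,\qquad|z_j|\le z_*:=\frac1{2|E|},
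\]
which determine radii $\rho=\rho_{j,a}$ by
\[
\rho_{j,a}^2=\lambda_j\big(1+\langle z_j,E_a\rangle\big)\in\big[\tfrac12\lambda_j,\tfrac32\lambda_j\big].
\]
We define a metric $\gamma=\gamma_z$ on $X$. On $\{0<r_a\le2\}$ its components in the $j$-th chart are
\begin{equation}\label{gamma}
\gamma=\delta+\big(1-\chi(r_a/\rho)\big)(g_\tau-\delta)+\chi(r_a)\Big(b^a\Big(\frac{x-x_a}{\rho}\Big)-\delta\Big),
\end{equation}
and elsewhere $\gamma=g_\tau$. Note that $\{0<r_a\le\rho\}$ is isometric to the region $\{|y|\ge1\}$ of $(\TN,\rho^2g_\TN)$.

On each set $\{0<r_a\le1\}$ we put $r=r_a$ and $\sigma=\max\{r,\rho^2/r\}$; elsewhere $r=\sigma=1$. We use the scale $\sigma$ and the weight
\[
w=\lambda\,r^{1/2}\le\tau .
\]
On $\{r\ge\rho\}$ the local norms are uniformly equivalent to Euclidean H\"older norms at scale $r$.

\section{A detailed proof of a Taubes-type result}

In this section we prove the following

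\begin{theorem}\label{t-asd}
In the setting of Subsection \ref{ss-def}, there is $C>0$ such that, for every sufficiently small $\tau$, there exist parameters $z$ and a smooth metric $\hat g=\gamma_z+h$ on $X$ with
\begin{equation}\label{hest}
\weyl^+_{\hat g}\equiv0,\qquad\sum_{l=0}^5\sigma^l|\nabla^lh|\le Cw .
\end{equation}
In particular, the complement of a suitable finite set in any closed, oriented four-manifold carries a complete anti-self-dual metric whose ends are asymptotic to Taub--NUT metrics.
\end{theorem}

\begin{proof}
The proof uses an auxiliary number $L\ge10\ell$. Constants $C$ are independent of $\tau$, $L$, $j$ and $z$, while $C_L$ may depend on $L$. The symbol $o(1)$ denotes a quantity which tends to zero as $\tau\to0$ for fixed $L$, uniformly in everything else.

For $m=1,2,3$, set $\beta_m=\chi\big(10\frac{\log r}{\log\lambda_j}-m+1\big)$ on the unit balls about the points $p_{j,a}$, and $\beta_m=1$ elsewhere. Thus $\beta_m=1$ for $r\ge\lambda_j^{m/10}$ and $\beta_m=0$ for $r\le\lambda_j^{(m+1)/10}$. We have
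\begin{equation}\label{beta}
\beta_3\beta_2=\beta_2,\qquad(1-\beta_1)(1-\beta_2)=1-\beta_2,\qquad\sigma^l|\nabla^l\beta_m|=o(1)\quad(l\ge1).
\end{equation}
On $\supp\beta_3$ we have $\rho^2/r^2\le C\lambda^{1/5}$. Hence
\begin{equation}\label{close}
|\gamma-g_\tau|_{5,p}=o(1)\ \text{ on }\supp\beta_3,\qquad
|\gamma-b_{j,a}|_{5,p}\le C\lambda^2\ \text{ on }\{r_a\le\tfrac12\},
\end{equation}
where $b_{j,a}$ is the anti-self-dual metric with components $b^a((x-x_a)/\rho)$.

For $u\in\FF$ we define its \emph{masses}, computed in the $j$-th chart, by
\[
m_j(u)=\lambda_j^{-1}\int_{\RR^4}\Pi_0(\zeta_j\beta_2u)\,dx\in\WW .
\]
Since $r^{-3/2}$ is integrable, $|m_j(u)|\le C\|u\|_\FF$.

\step{Step 1: the error and its masses}

We claim that
\begin{equation}\label{error}
\|\weyl^+_\gamma\|_\FF\le C,\qquad m_j(\weyl^+_\gamma)=-\kappa z_j+o(1).
\end{equation}
For $r_a\le\rho$ we have $\weyl^+_\gamma=0$. For $\rho\le r_a\le\frac12$, \eqref{lip} and \eqref{close} give $\sigma^2|\weyl^+_\gamma|_{3,p}\le C\lambda^2\le C\lambda^{3/4}w$. The same bound holds where $\gamma=g_\tau$, by \eqref{nearflat}. For $\frac14\le r_a\le3$, \eqref{expansion} gives
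\[
\weyl^+_\gamma=\rho^2\,e_a(x-x_a)+O(\lambda^{3/2})\quad\text{in }C^4,
\]
where $e_a$ is the restriction of $D_0\big(\chi(|x|)GE_a\big)$ to $x\ne0$. This proves the first estimate.

The function $e_a$ is supported in $\{1\le|x|\le2\}$. The distribution $D_0(\chi GE_a)=E_a\delta_0+e_a$ is a sum of derivatives of compactly supported distributions, so $\int e_a=-E_a$. Therefore
\[
m_j(\weyl^+_\gamma)=-\sum_a\big(1+\langle z_j,E_a\rangle\big)E_a+o(1),
\]
and \eqref{frame} gives the claim.

\step{Step 2: inversion of the linearized operator, up to the masses}

Fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi=1$. Let $\phi_j$ be this function in the $j$-th chart, and put
\[
Ju=\sum_j\lambda_j\,\Pi_\gamma\big(m_j(u)\phi_j\big).
\]
We construct a linear map $T:\FF\to\HH$ such that
\begin{equation}\label{param}
D_\gamma Tu=u-Ju+Ku,\qquad\|T\|\le C_L,\qquad\|K\|\le\frac CL+o(1).
\end{equation}
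Let $\|u\|_\FF\le1$. In the displayed identities below, errors are measured in the norm of $\FF$.

We first treat $(1-\beta_2)u$. Near $p_{j,a}$, project it by $\Pi_{b_{j,a}}$ and apply the right inverse of $D_{b_{j,a}}$ obtained from Lemma \ref{l-tn} by rotation and dilation. Call the result $h^{\rm in}$. On $\{r_a\le1\}$ our scale is the dilated scale of $b$, and our weight is comparable to a constant multiple of the weight of $b$. Hence $|h^{\rm in}|_{5,p}\le Cw$ there. By \eqref{lip}, \eqref{beta} and \eqref{close},
\begin{equation}\label{inner}
D_\gamma\big((1-\beta_1)h^{\rm in}\big)=(1-\beta_2)u+o(1).
\end{equation}

We now treat $\beta_2u$. In the $j$-th chart put
\[
\mu_j=\Pi_0(\zeta_j\beta_2u)-\lambda_jm_j(u)\phi,\qquad k_j=\chi(|x|/L)\,(G*\mu_j).
\]
The function $\mu_j$ is supported in $\{|x|\le5\ell\}$, it vanishes on $B(q_{j'},\ell)$ for $j'\ne j$, and its local norms are at most $C\lambda_jr^{-3/2}$. By Schauder estimates and Lemma \ref{l-flat}, $k_j$ is $O(\lambda_j)$ in $C^{5,1/2}$ away from the points $x_a$. Near $x_a$ it is $O(\lambda_j)$ in $C^0$, and $|k_j-k_j(x_a)|_{5,x}\le C\lambda_jr^{1/2}$ in the Euclidean norms at scale $r$.

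The key point is that $\int\mu_j=0$. This gives $|\partial^l(G*\mu_j)|\le C_l\lambda_j|x|^{-3-l}$ for $|x|\ge10\ell$, and so
\[
D_0k_j=\mu_j+\nu_j,\qquad\supp\nu_j\subset\{L\le|x|\le2L\},\qquad\|\nu_j\|_{C^4}\le C\lambda_jL^{-5}.
\]
For small $\tau$, a point lies in at most $CL^4$ of the balls $B(q_j,3L)$. Since $\sigma^{-2}w\ge\lambda$ on $\supp\beta_3$, we deduce from \eqref{nearflat} that
\begin{equation}\label{tail}
\Big\|\beta_3\sum_j\nu_j\Big\|_\FF\le\frac CL .
\end{equation}

The tensor $k=\sum k_j$ need not vanish at the punctures, as the weight requires. We correct this by a gauge term. Let $A$ be the matrix of $k(p_{j,a})$ in the $j$-th chart, so that $|A|\le C_L\lambda_j$. Let $n_{j,a}$ be the Lie derivative of $\delta$ along the vector field $\frac12\chi(r_a)A(x-x_a)$. Then $n_{j,a}=A$ for $r_a\le1$, $n_{j,a}=0$ for $r_a\ge2$, and $D_0n_{j,a}=0$. Consequently
\[
h^{\rm out}:=k-\sum_{j,a}n_{j,a}\qquad\text{satisfies}\qquad|h^{\rm out}|_{5,p}\le C_Lw\ \text{ on }\supp\beta_3 .
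\]
By \eqref{lip}, \eqref{beta} and \eqref{close}, this bound gives $D_\gamma(\beta_3h^{\rm out})=\beta_3D_{g_\tau}h^{\rm out}+o(1)$.

In each chart, the coefficients of $D_{g_\tau}-D_0$ are bounded in $C^4$ by $C_L\lambda^2$. The derivatives of order at most two of $k_j$ and $n_{j,a}$ have local norms at most $C_L\lambda r^{-3/2}$. So we may replace $D_{g_\tau}$ by $D_0$ on each summand, with total error $o(1)$. Moreover, $\Pi_0-\Pi_\gamma$ has local norm $o(1)$ on $\supp(\zeta_j\beta_2)$. Therefore
\begin{equation}\label{outer}
D_\gamma(\beta_3h^{\rm out})=\beta_3\sum_j(\mu_j+\nu_j)+o(1)=\beta_2u-Ju+\beta_3\sum_j\nu_j+o(1).
\end{equation}
By \eqref{inner}, \eqref{tail} and \eqref{outer}, the map $Tu=\beta_3h^{\rm out}+(1-\beta_1)h^{\rm in}$ satisfies \eqref{param}.

\step{Step 3: the nonlinear equation}

By \eqref{param}, the equation
\begin{equation}\label{reduced}
F_\gamma(Tu)=-Ju
\end{equation}
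is equivalent to $u=-\weyl^+_\gamma-Ku-Q_\gamma(Tu)$. Since $w\le\tau$, \eqref{quad} shows that the right-hand side has Lipschitz constant at most $C/L+o(1)$ on any ball of fixed radius in $\FF$. Take $L$ large and then $\tau$ small. By \eqref{error} and the contraction principle, \eqref{reduced} has a solution $u_z$ with
\[
\|u_z+\weyl^+_\gamma\|_\FF\le\frac CL+o(1),
\]
and this solution is unique in a ball of any large radius fixed in advance. By \eqref{error} again,
\begin{equation}\label{mass}
|m_j(u_z)-\kappa z_j|\le\frac CL+o(1).
\end{equation}
We now fix $L$, and take $\tau$ so small that the right-hand side of \eqref{mass} is at most $\kappa z_*$.

The masses $m_j(u_z)$ are continuous in $z$. Indeed, let $z^{(n)}\to z$. A subsequence of $u_{z^{(n)}}$ converges in $C^3_{\rm loc}(X)$ to a tensor $u$, whose norm is bounded by a constant independent of $\tau$. The masses and $h^{\rm out}$ are given by integrals which do not involve $z$, and they pass to the limit by dominated convergence. So does $h^{\rm in}$, by the last part of Lemma \ref{l-tn}. Thus $u$ solves \eqref{reduced} for the parameter $z$, and $u=u_z$ by uniqueness.

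By \eqref{mass}, the continuous map $z\mapsto\big(z_j-\kappa^{-1}m_j(u_z)\big)_j$ sends the product of the balls $\{|z_j|\le z_*\}$ into itself. By Brouwer's theorem it has a fixed point. For this $z$ all the masses vanish, so $Ju_z=0$. Hence $h=Tu_z$ satisfies \eqref{hest}.

\step{Step 4: smoothness}

So far $\hat g$ is only of class $C^{5,1/2}$. We use a standard argument (compare \cite{tv,acr}). Near any point, choose a scalar-flat $C^{5,1/2}$ metric conformal to $\hat g$, and harmonic coordinates for it; these are of class $C^{6,1/2}$. This metric is Bach-flat, so $\Delta\ricc=\riem*\riem$ by \eqref{bach}. Together with the elliptic equation for the metric in harmonic coordinates, this shows by bootstrapping that the metric is smooth in these coordinates.

Two such charts are smoothly related. Indeed, the two scalar-flat metrics differ by the square of a harmonic function, and isometries of smooth metrics are smooth. We obtain a second smooth structure on $X$, which is $C^6$-compatible with the first and in which $[\hat g]$ is smooth.

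Smooth diffeomorphisms between two smooth manifolds are dense among $C^6$ diffeomorphisms in the strong topology (\cite[Chapter 2]{hirsch}). We pull $\hat g$ back by such an approximation of the identity, and then smooth the conformal factor. This gives smooth anti-self-dual metrics on $X$ arbitrarily close to $\hat g$ in the strong $C^5$ topology, and \eqref{hest} is preserved.
\end{proof}

\section{Proof of Theorem \ref{t-sd} and Corollary \ref{c-fun}}\label{s-cap}

We first close the ends of the metric $\hat g$ of Theorem \ref{t-asd}. Fix a puncture. On $\{0<r\le\rho\}$, identified with $\{|y|\ge1\}\subset\TN$, we have
\[
\rho^{-2}\hat g=g_\TN+h',\qquad|\nabla^lh'|\le C\tau|y|^{-1/2-l}\quad(l\le5).
\]
For large $R$ put $\Lambda=R^{5/4}$, $\check s=\pi\Lambda-s$ and $s_*=\min\{s,\check s\}$. Let $\check g_\TN$ be the Taub--NUT metric written with $\check s$ in place of $s$, and let
\[
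g_\Lambda=ds^2+\Lambda^2\sin^2(s/\Lambda)\,g_{S^2}+\theta^2 .
\]
On $\{|y|\ge1,\ s<\pi\Lambda\}$ define
\[
g_R=\chi(s/R)\,(g_\TN+h')+\chi(\check s/R)\,\check g_\TN+\big(1-\chi(s/R)-\chi(\check s/R)\big)g_\Lambda .
\]
This metric extends smoothly when a point is added at $\check s=0$. The result is a standard closed ball, which we call a \emph{cap}. We identify it with $\{r\le\rho\}\subset M$, puncture included, by a radial diffeomorphism equal to the given identification near the boundary. Replacing $\hat g$ by $\rho^2g_R$ at every puncture, we obtain a smooth metric on $M$.

In the next estimates, constants are independent of $\tau$ and $R$. Outside the \emph{neck} $\{s_*\ge R\}$, the metric $g_R$ is anti-self-dual or Ricci-flat, so $\bach$ and $\delta\weyl^+$ vanish there.

On the neck, write locally $\theta=dt+\alpha$, where $\alpha$ is a smooth $1$-form on one of two fixed charts of $S^2$. We compare $g_R$ with
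\[
ds^2+\Lambda^2\sin^2(s/\Lambda)\,g_{S^2}+dt^2 .
\]
This is the product of a round $3$-sphere and a line, so it is conformally flat. In the $C^5$ norm at scale $s_*$, the terms $\alpha$ and $V-1$ contribute $O(s_*^{-1})$ to the difference. The tensor $h'$ contributes $O(R^{-1/2})$. Replacing $\Lambda\sin(s/\Lambda)$ by $s_*$ on $\{s_*\le2R\}$ contributes $O(R^2/\Lambda^2)=O(R^{-1/2})$. Hence, on the neck,
\begin{equation}\label{neck}
|\nabla^l\weyl|\le CR^{-1/2}s_*^{-2-l}\quad(l\le3),\qquad
|\nabla^l\bach|\le CR^{-1/2}s_*^{-4-l}\quad(l\le1).
\end{equation}
On the whole cap we have
\begin{equation}\label{cap}
|\riem|\le C(1+s_*)^{-2},\qquad\vol\{t\le s_*\le t+1\}\le C(1+t)^2 .
\end{equation}
The exponent $2$ in the volume bound comes from the bounded length of the Hopf circles.

Finally, let $\tilde g_R=\Omega_R^2\,g_R$, where $\Omega_R$ is smooth, equals $1$ near the boundary of the cap, and is uniformly comparable to $(1+s_*)^{-17/16}$. Radial curves then have bounded length. By \eqref{conf}, \eqref{neck} and \eqref{cap},
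\begin{equation}\label{shrunk}
\operatorname{diam}\tilde g_R\le C,\qquad\vol\tilde g_R\le C,\qquad
|\bach_{\tilde g_R}|\le CR^{-1/2}\Lambda^{1/4}=CR^{-3/16}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-sd}]
Apply Theorem \ref{t-asd} to any metric, with $\psi\equiv1$ and one fixed $\tau$, and close every end with $\rho^2\tilde g_R$. Let $R\to\infty$. By \eqref{shrunk} the volume stays bounded and $\sup|\bach|\to0$, so $\sup|\bach|\to0$ also after rescaling to unit volume. The Weyl energy is conformally invariant, and it stays bounded by \eqref{cap}. Moreover, $\weyl^+$ is supported in finitely many disjoint closed balls. A diffeomorphism isotopic to the identity moves these balls into $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-fun}]
Fix $\tau$ as before, but close the ends with $\rho^2g_R$. By \eqref{neck} and \eqref{cap},
\[
\vol(M)=O(R^{15/4}),\qquad\int_M|\delta\weyl^+|^2dV=O(R^{-4}),\qquad\int_M|\nabla\bach|^2dV=O(R^{-8}).
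\]
Thus $\mathfrak D^+=O(R^{-17/8})$ and $\mathcal B=O(R^{-19/8})$. For $\mathfrak D^-$, reverse the orientation.
\end{proof}

\section{Proof of Theorem \ref{t-bac}}

We first make the Bach tensor small, and then increase its norm up to $f$.

\step{Step 1: small Bach tensor}

We claim that, for every $\eta>0$, there is a smooth metric $g'$ with
\begin{equation}\label{small}
|\bach_{g'}|<\eta,\qquad dV_{g'}=dV_g,\qquad\sup|\dist_{g'}-\dist_g|<\eta .
\end{equation}

\begin{case}[$M$ is orientable]
Apply Theorem \ref{t-asd} with $\psi\equiv1$ and close every end with $\rho^2\tilde g_R$. If $R=R(\tau)$ is large enough, the resulting metric $g_1$ on $M$ satisfies
\begin{equation}\label{tau5}
|\bach_{g_1}|\le C\tau^5 .
\end{equation}
On $\{r\ge\rho\}$ the metrics $g_1$ and $g_\tau$ are uniformly equivalent, and $|g_1-g_\tau|\le C\tau r^{-2}$. Hence $g_1=(1+o(1))g_\tau$ outside the balls $\{r\le\tau^{1/4}\}$. By \eqref{shrunk}, for both metrics these balls have intrinsic diameter and volume $o(1)$, and their mutual distances are at least $1$.

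A curve of length $l$ for one of the two metrics meets at most $l+1$ of these balls. We replace the part between its first entry into a ball and its last exit from it by a curve in the ball which is short for the other metric. This gives
\[
|\dist_{g_1}-\dist_{g_\tau}|\le o(1)\,(1+\dist_{g_\tau})=o(\tau^{-1}).
\]

After multiplying $g_1$ by a smooth function of the form $1+o(1)$, we may assume that $dV_{g_1}=dV_{g_\tau}$ outside the balls $\{r<\frac12\}$, and that each of these balls has the same volume for both metrics. Lemma \ref{l-moser}(a) gives a diffeomorphism $\Psi$, supported in $\{r<1\}$, with $\Psi^*dV_{g_1}=dV_{g_\tau}$. It changes distances by $O(1)$. By \eqref{conf} and \eqref{tau5}, the metric $g'=\tau^2\Psi^*g_1$ has $|\bach_{g'}|\le C\tau$. So it satisfies \eqref{small} when $\tau$ is small.
\end{case}

\begin{case}[$M$ is not orientable]
Let $\Sigma$ be the zero set of a transverse section of $\det TM$. The section orients $M\setminus\Sigma$. The normal bundle $\nu$ of $\Sigma$ is $\det TM|_\Sigma$, so $\Sigma$ is an orientable $3$-manifold and is therefore parallelizable. Thus $TM|_\Sigma\cong Y:=\RR^3\oplus\nu$, which is a flat bundle with structure group generated by a reflection.

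We use the theorem of Gromov and Phillips (\cite{gromov,phillips}): \emph{if a manifold $\mathcal U$ has no closed component, and $T\mathcal U$ has a fibrewise surjective bundle map to the normal bundle of a foliation, then $\mathcal U$ has a smooth map transverse to that foliation.} Apply it to a tubular neighbourhood $\mathcal U$ of $\Sigma$ and to the horizontal foliation of the total space of $Y$. Composing the transverse map with the local projections to the fibre, we get local diffeomorphisms to $\RR^4$, well defined up to a reflection. They define a flat metric $g^\flat$ on $\mathcal U$.

After scaling $g^\flat$ and shrinking $\mathcal U$, we have $g\le g^\flat\le Cg$. Interpolating, we obtain metrics $g_n$ with $g\le g_n\le Cg$ which are flat near $\Sigma$ and equal to $g$ at distance more than $1/n$ from $\Sigma$. Curves transverse to $\Sigma$ show that $\dist_{g_n}\to\dist_g$ pointwise, and the convergence is uniform by equicontinuity. Rescale $g_n$ to have the volume of $g$, and apply Lemma \ref{l-moser}(b) to its volume density. This reduces \eqref{small} to the case in which $g$ is flat near a closed hypersurface $\Sigma$ with oriented complement.

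Choose $d>0$ and $\psi:M\to[1,5]$ such that $\psi=5$ within distance $2d$ of $\Sigma$ and $g$ is flat on $\{\psi>1\}$. Apply Theorem \ref{t-asd} on the orientation double cover, and use the orientation of $M\setminus\Sigma$ to regard it as an open subset of the cover. Let $\zeta$ be the sum of those $\zeta_j$ for which $q_j$ lies in this subset and $\dist_g(q_j,\Sigma)\ge d$. For small $\tau$, $\zeta$ vanishes near $\Sigma$ and equals $1$ at distance more than $3d/2$ from $\Sigma$. On each ball $B(q_j,\ell)$ it is identically $0$ or identically $1$. Hence
\[
g_\tau+\zeta\,(\hat g-g_\tau)
\]
defines a metric on $M$ minus the punctures at which $\zeta=1$.

Where $\zeta$ is locally $1$ this metric is anti-self-dual, and where $\zeta$ is locally $0$ it is flat. At the remaining points, $g_\tau$ is flat, $r=1$ and $w=\tau^5$. There the metric is $g_\tau+\zeta h$, and $|\bach|\le C\tau^5$ by \eqref{hest}. After closing the ends we have \eqref{tau5}, and we conclude as in Case 1.
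\end{case}

Taking $\eta<\min\{\min f,\eps/2\}$ and replacing $g$ by $g'$, we may assume from now on that $|\bach_g|<f$.

\step{Step 2: the local deformation which increases the norm}

Let $\gamma$ be any smooth metric on $M$, let $a$ be a smooth function supported in the interior of a closed coordinate ball, and let $\eta>0$. We claim that there is a smooth symmetric tensor $k$ with
\begin{equation}\label{wave}
|k|<\eta,\qquad\Big|\,|\bach_{\gamma+tk}|^2_{\gamma+tk}-|\bach_\gamma|_\gamma^2-t^2a^2\Big|<\eta\quad\text{for all }t\in[0,1].
\end{equation}

Over the ball, the trace-free symmetric tensors $e$ with $e(\nabla x^1,\cdot)=0$ form a bundle of rank five, which we trivialize isometrically. Let $v$ be the orthogonal projection of $\bach_\gamma$ onto this bundle. Since $5>4$, Sard's theorem gives an arbitrarily small $v_0\in\RR^5$ outside the image of $v$. The bundle $(v-v_0)^\perp$ is trivial, so it has smooth orthonormal sections $e_1,e_2$. They satisfy $|\langle\bach_\gamma,e_m\rangle|\le|v_0|$. Put
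\[
e_N=\cos(Nx^1)\,e_1+\sin(Nx^1)\,e_2,\qquad k=-4N^{-4}|dx^1|^{-4}\,a\,e_N .
\]
As $N\to\infty$, $k$ is bounded in $C^4$ and is $O(1/N)$ in $C^3$. By \eqref{bach}, the Bach tensor is quasilinear of fourth order, and its principal symbol at $dx^1$ acts on our bundle as $-\frac14|dx^1|^4$. Therefore
\[
\bach_{\gamma+tk}=\bach_\gamma+t\,a\,e_N+O(1/N),
\]
uniformly in $t$. Since $|e_N|=1$, we obtain \eqref{wave} by taking $v_0$ small and then $N$ large.

\step{Step 3: iteration and normalization}

Let $a\not\equiv0$ be as in Step 2, and so small that $f^2-\frac12a^2>|\bach_g|^2$. With a partition of unity, write
\[
f^2-\tfrac12a^2-|\bach_g|^2=a_1^2+\dots+a_m^2,
\]
where each $a_i$ is smooth and supported in the interior of a coordinate ball. Apply Step 2 to $a_1,\dots,a_m$ in turn, with $t=1$, and then once more to $a$. We obtain a segment of metrics $g^{(t)}$, $t\in[0,1]$, as close to $g$ in $C^0$ as we wish, such that $|\bach_{g^{(t)}}|^2$ is uniformly as close as we wish to $f^2+(t^2-\frac12)a^2$. If these approximations are good enough, the continuous function
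\[
t\longmapsto\int_M|\bach_{g^{(t)}}|\,dV_{g^{(t)}}-\int_Mf\,dV_g
\]
is negative at $0$ and positive at $1$, so it has a zero.

Letting $\sup|a|\to0$, we find smooth metrics $g_n$ such that
\[
g_n\to g\ \text{ and }\ |\bach_{g_n}|\to f\ \text{ uniformly},\qquad\int_M|\bach_{g_n}|\,dV_{g_n}=\int_Mf\,dV_g .
\]
For large $n$ the function $|\bach_{g_n}|$ is positive, hence smooth. By Lemma \ref{l-moser}(b) there are diffeomorphisms $\Psi_n$, converging uniformly to the identity, with $\Psi_n^*\big(|\bach_{g_n}|\,dV_{g_n}\big)=f\,dV_g$. Set
\[
\bar g_n=\Big(\frac{|\bach_{g_n}|\circ\Psi_n}{f}\Big)^{1/2}\,\Psi_n^*g_n .
\]
Then $dV_{\bar g_n}=dV_g$, and $|\bach_{\bar g_n}|=f$ by \eqref{conf}. The conformal factor tends uniformly to $1$, so $\dist_{\bar g_n}\to\dist_g$ uniformly. This proves Theorem \ref{t-bac}.\qed

\begin{rem}
In the proof of Theorem \ref{t-sd} the number of caps is fixed, and the Bach tensor is supported on their necks. As $R\to\infty$ these necks collapse along the Hopf circles. In the limit, $M$ separates into the anti-self-dual manifold $(X,\hat g)$ and finitely many Taub--NUT spaces with the opposite orientation. Each piece is Bach-flat, but the construction does not produce a Bach-flat metric on $M$ itself.
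\end{rem}

\end{document}
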